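\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\oOm}{\overline{\Omega}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oDR}{\overline{\mathrm{DR}}}
\newcommand{\oHH}{\overline{\mathrm{HH}}}
\newcommand{\oHC}{\overline{\mathrm{HC}}}
\newcommand{\msb}{\mathsf{b}}
\newcommand{\msB}{\mathsf{B}}
\newcommand{\si}{\mathsf{i}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}
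\newcommand{\cM}{\mathcal{M}}
\newcommand{\La}{\Lambda}
\newcommand{\Lp}{{\Lambda_+}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Id}{Id}

\title{Optimal denominators in the de Rham construction of cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ginzburg and Schedler expressed cyclic homology, over a ground ring containing $\Q$, through the noncommutative de Rham complex and its extended version. We prove an optimal form of their theorems over an arbitrary commutative ring. In degree $n$, the kernel and cokernel of the basic comparison map are annihilated by $n!/\lfloor n/2\rfloor!$, and in general by no smaller positive integer.

We also find the optimal annihilators in every bidegree of the extended complex. Each is the product of every second invariant factor of an explicit finite abelian group. This determines, in each bidegree, the ground rings over which the comparison maps are always isomorphisms.
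\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
In characteristic zero, cyclic homology can be read off from noncommutative differential forms. The Connes--Karoubi theorem \cite[\S2.6]{L} identifies the cohomology of the reduced noncommutative de Rham complex $\oDR$ with a subgroup of reduced cyclic homology. Ginzburg and Schedler recovered the whole group. Using a contraction operator $\si$, they proved in \cite[\S3.1]{GS2} that the natural map
\[
\oHC_n(A)\ \longrightarrow\ \ker\bigl(\si:\ \oDR^n/d\,\oDR^{n-1}\to\oOm^{n-1}/d\,\oOm^{n-2}\bigr)
\]
is bijective when the ground ring $\bk$ contains $\Q$ and the unit $\bk\to A$ is split. The Hochschild analogue goes back to \cite{GS1}. These statements are the case $q=0$ of a theorem \cite[\S5.3]{GS2} about the part of degree $q$ in $t$ of the extended complex $\oDR_t$.

The displayed map is defined over any ring, and so are its extensions to $q>0$ once they are rescaled. The proofs in \cite{GS2} rely on the harmonic decomposition of Cuntz and Quillen \cite{CQ}, which requires division by integers. So does the generalization of that decomposition by Kr\"ahmer and Madden \cite{KM}. The closest earlier result over a general ring that we know is due to Yeung \cite[\S3]{Y}. He shows that passing to cyclic coinvariants in the part of $\oDR_t$ of total degree $N$ does not change its homology when $N$ is invertible. This covers the Hochschild case. His comparison with cyclic homology concerns cofibrant resolutions in characteristic zero.

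In this paper we determine the exact denominators needed for cyclic homology. Over any commutative ring, the kernel and cokernel of the displayed map are annihilated by
\[
n!/\lfloor n/2\rfloor!\ =\ 1,\ 2,\ 6,\ 12,\ 60,\ 120,\ \ldots\qquad(n=1,2,3,\ldots),
\]
and this is optimal for both, in every degree. For general $q$, the optimal annihilator of the kernel is the product of every second invariant factor of $\Z/(q+1)\oplus\cdots\oplus\Z/(q+n)$. For the cokernel one omits the first summand. The unit need only be pure. The full statement is Theorem \ref{main}, which contains the isomorphisms of Ginzburg and Schedler as the case $\bk\supseteq\Q$.

The proof compares two resolutions of a constant functor, following Connes' description of cyclic theory by derived functors \cite{Con}. The cyclic complex is a projective resolution. The extended de Rham complex modulo exact forms turns out to be a Koszul resolution, and its truncations are modelled by posets of monomials. The difference between the two is governed by the stabilizers of chains of monomials. These are cyclic groups, which have no integral cohomology in odd degrees, and this is why only every second invariant factor occurs. Bounding torsion by the orders of stabilizers is a familiar method in the theory of group actions; see Browder \cite{Br} and Adem \cite{Ad}. For $q=0$ and even $n$, our constant is the classical coefficient in the Chern character of an idempotent \cite[\S8.3]{L}.

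\subsection{Layout of the paper}
Section \ref{s:forms} sets up the complexes and the integral comparison maps. In \S\ref{s:main} we state the results and deal with Hochschild homology. In \S\ref{s:pre} we reduce the cyclic case to a statement about precyclic modules. The upper bounds are proved in \S\ref{s:upper}, and \S\ref{s:sharp} constructs algebras for which they are attained.

\section{Noncommutative differential forms}\label{s:forms}

\subsection{The complexes}
Let $\bk$ be a commutative ring and $A$ a unital associative $\bk$-algebra. No flatness is assumed. Put $\oA=A/\bk1$. The dg algebra $(\Om,d)$ of noncommutative forms has $\Om^n=A\ot\oA^{\ot n}$, and we put $\oOm=\Om/\bk1$. On $f=a_0\,da_1\cdots da_n$, the Hochschild and Connes differentials are
\begin{align*}
\msb f&=a_0a_1\,da_2\cdots da_n+\sum_{j=1}^{n-1}(-1)^ja_0\,da_1\cdots d(a_ja_{j+1})\cdots da_n+(-1)^na_na_0\,da_1\cdots da_{n-1},\\
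\msB f&=\sum_{j=0}^n(-1)^{nj}\,da_j\cdots da_n\,da_0\cdots da_{j-1}.
\end{align*}
Let $C(A)=\bigoplus_{j\ge0}\oOm\,u^{-j}$, with $u$ of degree $-2$ and differential $\msb-u\msB$. As in \cite{GS2}, set $\oHH_n(A)=H_n(\oOm,\msb)$ and $\oHC_n(A)=H_n(C(A))$.

The extended de Rham complex of \cite{GS1} is
\[
\oDR_t=\Om_t/\bigl([\Om_t,\Om_t]+\bk[t]\bigr),\qquad \Om_t=\Om*_\bk\bk[t],
\]
where $t$ is even and brackets are supercommutators. Write $\oDR_t^{n,q}$ for the part of form degree $n$ and degree $q$ in $t$. Then $\oDR_t^{n,0}=\oDR^n$ and $\oDR_t^{n,1}\cong\oOm^n$. Extend $d$ by $dt=0$, and let $\si_t$ be the odd derivation of $\Om_t$ which kills $A$ and $t$ and sends $da$ to $[a,t]$. On $\oDR_t$, the operators $d$ and $\si_t$ are anticommuting differentials. The map $\si$ is the restriction of $\si_t$ to $q=0$.

Since $\si_t$ preserves the total degree $N=n+q$, we obtain chain complexes
\[
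D^N(A)=\Bigl(\bigoplus_n\oDR_t^{n,N-n},\ \si_t\Bigr),\qquad Q^N(A)=D^N(A)/d\,D^{N-1}(A),
\]
graded by form degree.

\subsection{The integral Tsygan map}
For $N\ge0$, define
\begin{equation}\label{EN}
\EE_N(a_0\,da_1\cdots da_n)=\sum_{j_0+\cdots+j_n=N-n}a_0\,t^{j_0}\,da_1\,t^{j_1}\cdots da_n\,t^{j_n}.
\end{equation}
The Tsygan map of \cite[\S5.3]{GS2} is $\sum_N\EE_N/N!$. The next lemma is an integral version of identities proved there.

\begin{lemma}\label{chain}
The map $\EE_N$ induces chain maps $(\oOm,\msb)\to D^N(A)$ and $C(A)\to Q^N(A)$, the second being $\sum f_ju^{-j}\mapsto\EE_Nf_0$.
\end{lemma}

\begin{proof}
Let $f=a_0\,da_1\cdots da_n$ and $g=\sum_{j\ge0}t^j$. Then $\sum_N\EE_Nf=a_0\,g\,da_1\,g\cdots da_n\,g$. Since $g[a,t]g=ag-ga$, applying $\si_t$ gives
\[
\sum_{j=1}^n(-1)^{j-1}a_0\,g\,da_1\cdots g\,da_{j-1}\,(a_jg-ga_j)\,da_{j+1}\,g\cdots da_n\,g.
\]
By the Leibniz rule this is $\sum_N\EE_N\msb f$, except that in the last term $a_n$ stands at the right end instead of the left. The difference is a commutator. For the second map, note that $\im\msB\subseteq\im d$ and that $\sum_N\EE_N\,df=d(g\,a_0\,g\,da_1\cdots da_n\,g)$.
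\end{proof}

For $N=n+q$, we denote the induced maps by
\[
\alpha_{n,q}:\ \oHH_n(A)\to H_n(D^N(A)),\qquad \pi_{n,q}:\ \oHC_n(A)\to H_n(Q^N(A)).
\]
If $q=0$, they are induced by the projection $\oOm^n\to\oDR^n$, and they are exactly the maps of \cite[\S3.1]{GS2}:
\begin{align}
\alpha_{n,0}&:\ \oHH_n(A)\to\ker\bigl(\si:\oDR^n\to\oOm^{n-1}\bigr),\label{hh0}\\
\pi_{n,0}&:\ \oHC_n(A)\to\ker\bigl(\si:\oDR^n/d\,\oDR^{n-1}\to\oOm^{n-1}/d\,\oOm^{n-2}\bigr).\label{hc0}
\end{align}

\section{Main results}\label{s:main}

\subsection{The constants}
For $0\le q\le N$, write
\[
\Z/(q+1)\oplus\cdots\oplus\Z/N\ \cong\ \Z/r_0\oplus\Z/r_1\oplus\Z/r_2\oplus\cdots,\qquad r_{i+1}\mid r_i,
\]
and define
\begin{equation}\label{cdef}
c(q,N)=r_0\,r_2\,r_4\cdots.
\end{equation}
A prime power $p^e>1$ divides $r_i$ if and only if the interval $(q,N]$ contains more than $i$ multiples of $p^e$. In particular, any positive integer with more than $i$ multiples in $(q,N]$ divides $r_i$.

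The number $c(q,N)$ divides $N!/q!$ and has the same prime factors. The exponent of $p$ in $c(0,n)$ is
\[
\sum_{e\ge1}\Bigl\lceil\tfrac12\lfloor n/p^e\rfloor\Bigr\rceil=\sum_{e\ge1}\bigl(\lfloor n/p^e\rfloor-\lfloor n/(2p^e)\rfloor\bigr).
\]
Legendre's formula therefore gives $c(0,n)=c(1,n)=n!/\lfloor n/2\rfloor!$ for $n\ge1$.

\subsection{The comparison theorem}
We say that $A$ has \emph{pure unit} if $M\to M\ot A$ is injective for every $\bk$-module $M$. This holds if the unit is $\bk$-split, and also if $A$ is faithfully flat over $\bk$.

\begin{theorem}\label{main}
Let $n\ge1$, $q\ge0$ and $N=n+q$. Let $A$ be an algebra over any commutative ring $\bk$.
\begin{enumerate}
\item[(i)] The kernel and cokernel of $\alpha_{n,q}$ are annihilated by $N$.
\item[(ii)] If $A$ has pure unit, then the kernel of $\pi_{n,q}$ is annihilated by $c(q,N)$, and its cokernel by $c(q+1,N)$.
\item[(iii)] All four bounds are optimal. For each of them there are a ring $\bk$ and an augmented $\bk$-algebra $A$ such that the group in question has an element of exactly that order.
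\end{enumerate}
In particular, the optimal annihilator of both kernel and cokernel is $n$ for \eqref{hh0}, and $n!/\lfloor n/2\rfloor!$ for \eqref{hc0}.
\end{theorem}

Part (i) is a small addition to \cite[\S3]{Y}. The substance of the theorem lies in (ii) and (iii). The examples for (iii) also give a criterion for each fixed ground ring.

\begin{corollary}\label{iff}
Fix $\bk$, $n\ge1$ and $q\ge0$. The map $\alpha_{n,q}$ is bijective for all $\bk$-algebras if and only if $n+q$ is invertible in $\bk$. The map $\pi_{n,q}$ is bijective for all $\bk$-algebras with pure unit if and only if $(q+1)(q+2)\cdots(q+n)$ is invertible in $\bk$.
\end{corollary}

Sufficiency is immediate from the theorem. Necessity is proved in \S\ref{ss:hh} and \S\ref{ss:ker}.

\begin{remark}
Some hypothesis on the unit is needed in (ii), even in characteristic zero. For $\bk=\Q[z]$ and $A=\Q[z,z^{-1}]$, all forms of positive degree vanish. The target of $\pi_{2,q}$ is then zero, while its source is the nonzero $\Q$-vector space $\oA$. On the other hand, (ii) always applies to the algebra $\bk\oplus A$ obtained by adjoining a unit, whose reduced cyclic homology is the unreduced cyclic homology of $A$.
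\end{remark}

\subsection{The Hochschild case}\label{ss:hh}
We write $C_m$ for the cyclic group of order $m$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
As in \cite{Y}, let $S=(\Om^1\to AtA)$ be the part of $(\Om_t,\si_t)$ of total degree one. The part of total degree $N$ is $S^N=S\ot_A\cdots\ot_AS$. Put $X^N=S^N/([A,S^N]+\bk t^N)$. Let $\tau$ move the last factor to the front, with the Koszul sign. This defines an action of $C_N$ on $X^N$ with coinvariants $D^N(A)$.

The augmentation $S\to A$, $t\mapsto1$, is a homotopy equivalence of right $A$-modules. So $S^N$ is a $\bk$-split bimodule resolution of $A$ of length $N$, whose terms in degrees less than $N$ have the form $A\ot M\ot A$. The normalized bar resolution, truncated by taking the cokernel in degree $N$, has the same properties. By the computation in Lemma \ref{chain}, the assignment $f\ot a\mapsto(\EE_Nf)a$ is a map from the latter resolution to the former. It is a homotopy equivalence by the comparison theorem. Now divide by commutators with $A$, and then by $\bk1$ and $\bk t^N$, which $\EE_N$ identifies. We find that $\EE_N:\oHH_n(A)\to H_n(X^N)$ is bijective for $n\le N$.

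Let $\epsilon_i:X^{N+1}\to X^N$ apply the augmentation to the $i$-th factor. By \eqref{EN}, $\epsilon_i\EE_{N+1}=\EE_N$. So all the $\epsilon_i$ induce the same isomorphism on $H_n$. The relations $\tau\epsilon_1=\epsilon_2\tau$ and $\epsilon_1\tau=\epsilon_{N+1}$ then show that $\tau$ acts trivially on $H_n(X^N)$. Hence the projection $X^N\to D^N(A)$ and the norm $D^N(A)\to X^N$ compose, in either order, to multiplication by $N$ on $H_n$.
\end{proof}

To see that the bound is attained, let $k_0=\bk/N\bk$ and $A=\bk\oplus J$, where $J=k_0x_1\oplus\cdots\oplus k_0x_n$ and $J^2=0$. Consider the parts of our complexes of degree one in each $x_i$. They vanish in form degrees above $n$. In form degree $n$, the $\msb$-cycles have a $k_0$-basis formed by $\msB f$, where $f=x_1\,dx_2\cdots dx_n$, and its images under permutations of $x_2,\ldots,x_n$. Since $\msb f=0$, the element
\[
y=d\,\EE_{N-1}f=\sum_{j_1+\cdots+j_n=q}dx_1\,t^{j_1}\cdots dx_n\,t^{j_n}
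\]
is a cycle of $D^N(A)$. It generates a copy of $k_0$, being a sum of distinct cyclic words without symmetry. Each of these words occurs $\sum_i(j_i+1)=N$ times in $\EE_N\msB f$, so $\EE_N\msB f=Ny=0$. Thus both the kernel and the cokernel of $\alpha_{n,q}$ contain $\bk/N\bk$. This proves the Hochschild parts of Theorem \ref{main}(iii) and Corollary \ref{iff}.

\section{Reduction to precyclic modules}\label{s:pre}

\subsection{Universal complexes}
We use the following model of Connes' category $\La$. Its objects are the integers $m\ge1$. A morphism $l\to m$ is a tuple $(\omega_1,\ldots,\omega_l)$ of possibly empty words whose concatenation is a cyclic rotation of $x_1\cdots x_m$. Morphisms compose by substitution, and the automorphism group of $m$ is $C_m$. Let $\Lp\subset\La$ be the subcategory in which all the $\omega_i$ are nonempty.

Contravariant functors from $\La$, respectively $\Lp$, to abelian groups are called \emph{cyclic}, respectively \emph{precyclic}, modules. Evaluating words makes $A^\natural(m)=A^{\ot m}$ a cyclic module. For a nonunital algebra $J$, it makes $J^\natural(m)=J^{\ot m}$ a precyclic module. Put $A^\natural_{\rm red}=\coker(\bk^\natural\to A^\natural)$.

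Let $F$ be one of the functors $\oOm^n$ or $\oDR_t^{n,q}$. Evaluate it, over $\Z$, on $\Z\langle x_1,\ldots,x_m\rangle$. Let $\sF(m)$ be the subgroup spanned by the words in $x_i$, $dx_i$ and $t$ which become a rotation of $x_1\cdots x_m$ when the symbols $d$ and $t$ are erased. Substitution makes $\sF$ a covariant functor on $\La$. The operators $\msb,\msB,d,\si_t,\EE_N$ preserve these subgroups.

\begin{lemma}\label{univ}
Substitution of elements of $A$ for the $x_i$ gives an isomorphism $\sF\ot_\La A^\natural_{\rm red}\cong F(A)$, compatible with these operators.
\end{lemma}

\begin{proof}
Suppose first that $A$ is free on a set $X$. Sorting words by the number of letters from $X$ gives
\[
A^\natural_{\rm red}=\bigoplus_{m\ge1}\Z\La(-,m)\ot_{C_m}\bk[X^m],\qquad F(A)=\bigoplus_{m\ge1}\sF(m)\ot_{C_m}\bk[X^m],
\]
where $\bk[X^m]$ is the free module on $X^m$. So the lemma holds in this case. In general, both sides are built from tensor powers of $A$ by direct sums and cokernels. They therefore preserve reflexive coequalizers, and every algebra is a reflexive coequalizer of free algebras.
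\end{proof}

From now on fix $N\ge1$. The definitions of $C(A)$ and $Q^N(A)$ give complexes $\sC$ and $\sQ$ of covariant functors on $\La$, and a map $\EE_N:\sC\to\sQ$. For a precyclic module $V$, let
\[
\pi_V:\ H_n(\sC\ot_\Lp V)\to H_n(\sQ\ot_\Lp V)
\]
be the induced map.

Let $V_!$ be the cyclic module obtained from $V$ by left Kan extension, so that $\sF\ot_\La V_!=\sF\ot_\Lp V$. Sorting the morphisms $(\omega_1,\ldots,\omega_m)$ by the set $\Sigma$ of their nonempty entries gives
\[
V_!(m)=\bigoplus_{\emptyset\ne\Sigma\subseteq\{1,\ldots,m\}}V(|\Sigma|).
\]
For an augmented algebra $A=\bk\oplus J$, it follows that $A^\natural_{\rm red}=(J^\natural)_!$. Hence
\begin{equation}\label{aug}
\pi_{n,q}=\pi_{J^\natural}\qquad\text{for } A=\bk\oplus J.
\end{equation}

\subsection{Algebras without augmentation}
A linear splitting of the unit can replace an augmentation. The argument combines an Eilenberg swindle with the generalized trace map \cite[\S1.2]{L}.

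\begin{lemma}\label{retract}
If $\bk\to A$ is $\bk$-split, then $A^\natural_{\rm red}$ is a direct summand of $V_!$ for some precyclic module $V$.
\end{lemma}

\begin{proof}
Let $V$ be the restriction of $A^\natural_{\rm red}$ to $\Lp$. Adjoining a new unit to $A$ gives $A\times\bk$, so $V_!=(A\times\bk)^\natural/(\bk\times\bk)^\natural$. We construct a section $\sigma$ of the map $V_!\to A^\natural_{\rm red}$ induced by the first projection.

Let $\mathcal H=A^{\oplus\mathbb N}$, with its left action $\lambda$ of $A$. Since $A\cong\bk\oplus\oA$, there is a $\bk$-linear isomorphism $\mathcal H\cong\bk\oplus\mathcal H$. Let $\Pi$ be the projection to the first summand. Let $\lambda'$ be the action of $A$ on the second summand, extended by zero. Then $\lambda'(1)=1-\Pi$ and $\Pi\lambda'(a)=\lambda'(a)\Pi=0$. For an endomorphism $X$ of $\mathcal H$, define $\langle X\rangle\in\bk$ by $\Pi X\Pi=\langle X\rangle\Pi$. Put
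\[
\phi(a)=\Pi\ot(a,0)+\lambda'(a)\ot(1,0)+\lambda(a)\ot(0,1).
\]
Expand $\phi(a_1)\ot\cdots\ot\phi(a_m)$ formally into $3^m$ terms $(X_1\ot y_1)\ot\cdots\ot(X_m\ot y_m)$. Discard the terms with no factor of the first kind. To each remaining term assign
\[
\langle X_{i+1}\cdots X_mX_1\cdots X_{i-1}\rangle\ y_1\ot\cdots\ot y_m\ \in\ V_!(m),
\]
where $i$ is a position of the first kind. The coefficient is the product of the brackets of the arcs between consecutive positions of the first kind, so it does not depend on $i$. Let $\sigma(a_1\ot\cdots\ot a_m)$ be the sum of these elements.

The map $\sigma$ kills $\bk^\natural$ and commutes with rotations. It commutes with multiplication of adjacent entries, because each of the three summands of $\phi$ is multiplicative, while adjacent factors of different kinds contribute zero.

It also commutes with insertion of $1$. Indeed, the terms in which only the new position is of the first kind lie in $(\bk\times\bk)^\natural$. In all other terms we can take for $i$ an old position. Summing over the three kinds at the new position then inserts $\phi(1)=1\ot(1,1)$.

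Finally, projection to $A$ kills the terms with a factor of the third kind. Among the others, only the term with all factors of the first kind has a nonzero coefficient, and that coefficient is $1$. So $\sigma$ is a section.
\end{proof}

\begin{proposition}\label{reduce}
An integer which annihilates $\ker\pi_V$ for all precyclic modules $V$ annihilates $\ker\pi_{n,q}$ for all algebras with pure unit. The same holds for cokernels.
\end{proposition}

\begin{proof}
If the unit is split, then $\pi_{n,q}$ is a direct summand of some $\pi_V$, by Lemmas \ref{univ} and \ref{retract}.

If the unit is pure, let $\bk'=\Sym_\bk(A)/(1_A-1)$. The linear map $A\to\bk'$ splits the unit of the $\bk'$-algebra $A\ot\bk'$. The pure map $\bk\to A$ is a filtered colimit of split injections $\bk\to M$ of modules. So $\bk'$ is a filtered colimit of augmented $\bk$-algebras, and $\bk\to\bk'$ is pure. For any complex $K$ of $\bk$-modules, purity applied to $K_n/\partial K_{n+1}$ shows that $H_n(K)\to H_n(K\ot\bk')$ is injective. Apply this to $C(A)$ and to the cone of $C(A)\to Q^N(A)$, both of which commute with base change. We conclude that the kernel and cokernel of $\pi_{n,q}$ embed into those for $A\ot\bk'$.
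\end{proof}

\section{Proof of Theorem \ref{main}(ii)}\label{s:upper}

\subsection{Two resolutions}
A \emph{$\Lp$-module} is a covariant functor from $\Lp$ to abelian groups. Unadorned tensor, exterior and symmetric products of $\Lp$-modules are taken objectwise over $\Z$. For a complex $M$ of $\Lp$-modules, put $\Tor_i(M,V)=H_i(M\ot^{L}_\Lp V)$. An abelian group also stands for the corresponding constant functor.

Place $x_1,\ldots,x_m$ around a circle and call $t_i$ the gap following $x_i$. A morphism $(\omega_1,\ldots,\omega_l)$ of $\Lp$ sends $t_i$ to the gap following the last letter of $\omega_i$. This identifies $\Lp(l,m)$ with the set of injections $\{t_1,\ldots,t_l\}\to\{t_1,\ldots,t_m\}$ which preserve the cyclic order.

Let $P_l=\Z\Lp(l,-)$, a projective $\Lp$-module, and let $P=P_1$. Thus $P(m)=\bigoplus_i\Z t_i$. Let $I\subset P$ consist of the elements with coefficient sum zero. Define $L$ by $L(m)=\bigoplus_i\Z\xi_i$, where a morphism sends $\xi_i$ to the sum of the $\xi_j$ with $x_j$ in $\omega_i$. The cellular chains of the circle form a complex in degrees $1$ and $0$,
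\[
\sT=(L\to P),\qquad \xi_i\mapsto t_i-t_{i-1}.
\]
Its differential has image $I$, and both its homology modules are the constant functor $\Z$.

\begin{lemma}\label{res}
The complex $\sC$ is a projective resolution of the $\Lp$-module $\Z$. The complex $\sQ$ is the Koszul complex of $I\subset P$, with terms
\[
\sQ_s=\wedge^sI\ot\Sym^{N-s}P.
\]
It is also a resolution of $\Z$, and $\EE_N:\sC\to\sQ$ is a map of resolutions.
\end{lemma}

\begin{proof}
The $\Lp$-module attached to $\oOm^j$ has a basis of forms $\omega_0\,d\omega_1\cdots d\omega_j$, in which only $\omega_0$ may be empty. It is therefore $P_{j+1}\oplus P_j$, where $P_0=0$. Under this decomposition, $\sC\ot_\Lp V$ is the total complex of the cyclic bicomplex of $V$, cf.~\cite[\S2.2]{L}.

Filter $\sC$ by the index $l$ of the summands $P_l$. The $l$-th quotient is the usual periodic complex for the signed action of $C_l$ on $P_l$. This action is free, so the only homology is $\wedge^lP$, in degree $l-1$. These homology modules form the chain complex of the simplex with vertices $t_1,\ldots,t_m$. Thus $\sC$ resolves $\Z$.

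Next, consider a word with $dx_{a_1},\ldots,dx_{a_s}$ occurring in that order and with $t^{j_i}$ in the $i$-th gap. Send it to $\xi_{a_1}\wedge\cdots\wedge\xi_{a_s}\ot\prod t_i^{j_i}$. This identifies the $\Lp$-module attached to $\oDR_t^{s,N-s}$ with $\wedge^sL\ot\Sym^{N-s}P$. The operator $d$ becomes exterior multiplication by $\sum\xi_i$, and $\si_t$ becomes the derivation $\xi_i\mapsto t_i-t_{i-1}$. Since $L/\Z\sum\xi_i\cong I$, this gives the description of $\sQ$.

As $I(m)$ is a direct summand of $P(m)$, the Koszul complex resolves $\Sym^N(P/I)=\Z$. In degree zero, $\EE_N$ is the map $t_i\mapsto t_i^N$, which respects the augmentations.
\end{proof}

In particular, $\Tor_n(\Z,V)$ is the source of $\pi_V$. If $V$ is the restriction of a cyclic module, it is the cyclic homology of that module.

Let $R_s\subset\sQ$ be the subcomplex of terms of degree less than $s$, with its augmentation $R_s\to\Z$.

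\begin{lemma}\label{les}
For $1\le n\le N$, one has
\[
\ker\pi_V=\im\bigl(\Tor_n(R_n,V)\to\Tor_n(\Z,V)\bigr).
\]
The group $\coker\pi_V$ is isomorphic to the image in $\Tor_{n-1}(R_n,V)$ of
\[
\ker\bigl(\Tor_{n-1}(R_{n-1},V)\to\Tor_{n-1}(\Z,V)\bigr).
\]
\end{lemma}

\begin{proof}
The complex $\sQ/R_n$ starts in degree $n$. So $Z=\Tor_n(\sQ/R_n,V)$ is the quotient of $\sQ_n\ot_\Lp V$ by the boundaries. There is an exact sequence
\[
\Tor_n(R_n,V)\to\Tor_n(\Z,V)\xrightarrow{\pi_V}Z\xrightarrow{\ \delta\ }\Tor_{n-1}(R_n,V)\to\Tor_{n-1}(\Z,V).
\]
The composite of $\delta$ with the map to $\Tor_{n-1}(R_n/R_{n-1},V)=\sQ_{n-1}\ot_\Lp V$ is induced by the differential of $\sQ$. Hence $H_n(\sQ\ot_\Lp V)\subseteq Z$ is the preimage under $\delta$ of the image of $\Tor_{n-1}(R_{n-1},V)$. Both claims follow.
\end{proof}

\subsection{Posets of monomials}
For $0\le a\le b$, let $\cM(a,b)(m)$ be the set of commutative monomials in $t_1,\ldots,t_m$ with degree in $(a,b]$, ordered by divisibility. This poset is a functor of $m\in\Lp$. Let $\sM(a,b)$ be its simplicial chain complex, which has a basis of chains $[\mu_0<\cdots<\mu_i]$ in degree $i$.

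\begin{lemma}\label{poset}
For $0\le s\le N$, there is a quasi-isomorphism $R_s\to\sM(N-s,N)$ compatible with the augmentations. Consequently, the reduced homology of $\cM(a,b)(m)$ vanishes in degrees at most $b-a-2$.
\end{lemma}

\begin{proof}
For $i<s$ and a monomial $\mu$ of degree $N-i$, put
\[
\Phi(t_{a_1}\wedge\cdots\wedge t_{a_i}\ot\mu)=\sum_{\gamma\in S_i}\operatorname{sgn}(\gamma)\,
\bigl[\mu<\mu t_{a_{\gamma(1)}}<\mu t_{a_{\gamma(1)}}t_{a_{\gamma(2)}}<\cdots<\mu t_{a_1}\cdots t_{a_i}\bigr].
\]
In the boundary of this chain the inner faces cancel. The first faces give $\Phi$ of the Koszul differential. The last faces depend on the exterior factor only through its simplicial boundary in $\wedge^{i-1}P$. The kernel of that boundary map is $\wedge^iI$. So $\Phi$ restricts to a chain map $R_s\to\sM(N-s,N)$.

By induction on $s$, it suffices to check that $\Phi$ is a quasi-isomorphism from $\sQ_i$, placed in degree $i$, to $\sM(N-i-1,N)/\sM(N-i,N)$. This quotient is spanned by the chains with $\deg\mu_0=N-i$. After division by $\mu_0$, the summand for a fixed $\mu_0$ is the augmented chain complex of $\cM(0,i)(m)$, shifted by one.

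Sending a monomial to its radical is order preserving and decreasing. It therefore deformation retracts $\cM(0,i)(m)$ onto the subposet of square-free monomials. This subposet is the barycentric subdivision of the $(i-1)$-skeleton of a simplex. The reduced homology of that skeleton is $\wedge^iI(m)$, in degree $i-1$, and $\Phi$ is the subdivision map. This proves the first claim. The second follows from the exactness of $\sQ$, taking $N=b$ and $s=b-a$.
\end{proof}

\subsection{The torsion bound}\label{ss:bound}
For a subgroup $H\subseteq C_m$ and a $\Z H$-module $Y$, put $\Ind_HY=P_m\ot_HY$. The functor $\Ind_H$ is exact, because $H$ acts freely on each $\Lp(m,m')$. It is left adjoint to evaluation at $m$, and it preserves projectives. Hence
\begin{equation}\label{shapiro}
\Ext^j(\Ind_H\Z,\Z)=H^j(H,\Z),\qquad \Tor_j(\Ind_H\Z,V)=H_j(H,V(m)).
\end{equation}

\begin{proposition}\label{bound}
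For $0\le s\le N$, $j\ge s$ and any precyclic module $V$, the group $\Tor_j(R_s,V)$ is annihilated by $c(N-s,N)$.
\end{proposition}

\begin{proof}
We may assume $s\ge1$. By Lemma \ref{poset}, we may replace $R_s$ by $M=\sM(N-s,N)$, which lives in degrees $0,\ldots,s-1$. Let $\epsilon:M\to\Z$ be the augmentation, and write $c=c(N-s,N)=r_0r_2\cdots$ as in \eqref{cdef}.

\emph{Step 1: stabilizers.} A chain of monomials involves a nonempty set of variables, of some size $m$. It is thus the image of a chain in $\cM(N-s,N)(m)$ which involves all variables and is unique up to $C_m$. It follows that $M_i$ is a direct sum of modules $\Ind_H\Z$, where $H\subseteq C_m$ is the stabilizer of such a chain $\mu_0<\cdots<\mu_i$. The group $H$ fixes each monomial of the chain and permutes the variables freely. So $|H|$ divides $i+1$ distinct integers in $(N-s,N]$, and therefore divides $r_i$.

\emph{Step 2: parity.} Fix $l$ with $2l\ge s$. The group $\Ext^{2l}(M,\Z)$ has a filtration whose quotients are subquotients of $\Ext^{2l-i}(M_i,\Z)$, for $0\le i<s$. By \eqref{shapiro}, the latter is a product of groups $H^{2l-i}(H,\Z)$, where $2l-i>0$ and $H$ is cyclic of order dividing $r_i$. It vanishes for odd $i$ and is annihilated by $r_i$ for even $i$. Hence $c$ annihilates $\Ext^{2l}(M,\Z)$.

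\emph{Step 3: periodicity.} The complex $\sT$ defines an exact triangle
\[
\sT\longrightarrow\Z\xrightarrow{\ \theta\ }\Z[2]
\]
in the derived category of $\Lp$-modules. This is the description of Connes' periodicity class used by Kaledin \cite{Ka}. The functor $-\ot M$ is exact, so we obtain $\theta\ot\Id:M\to M[2]$. We claim that it induces a surjection $\Tor_{j+2}(M,V)\to\Tor_j(M,V)$ for every $j\ge s$.

For $H\subseteq C_m$, consider the map
\[
\Ind_H\sT(m)\to\sT\ot\Ind_H\Z,\qquad f\ot y\mapsto f_*y\ot(f\ot1).
\]
It is a quasi-isomorphism, since the homology of $\sT$ is constant. As $H$ acts freely on the cells of the circle, its source is a complex of projectives in degrees $0$ and $1$. By Step 1, $\Tor_a(\sT\ot M_i,V)=0$ for $a\ge2$. Hence $\Tor_{j+1}(\sT\ot M,V)=0$ for $j\ge s$, and the claim follows from the long exact sequence.

\emph{Step 4: the diagonal.} The Alexander--Whitney map $\Delta:M\to M\ot M$ is a map of complexes of $\Lp$-modules, and $(\epsilon\ot\Id)\Delta=\Id$. So, in the derived category,
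\[
\theta^l\ot\Id=\bigl((\theta^l\epsilon)\ot\Id\bigr)\circ\Delta:\ M\to M[2l].
\]
By Step 2, this morphism is annihilated by $c$. By Step 3, it induces a surjection onto $\Tor_j(M,V)$ for $j\ge s$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma \ref{les}, $\ker\pi_V$ is a quotient of $\Tor_n(R_n,V)$, and $\coker\pi_V$ is a subquotient of $\Tor_{n-1}(R_{n-1},V)$. By Proposition \ref{bound}, these groups are annihilated by $c(q,N)$ and $c(q+1,N)$, respectively. Now apply Proposition \ref{reduce}.
\end{proof}

\section{Optimality}\label{s:sharp}

\subsection{A splitting lemma}
All the lower bounds for cyclic homology come from the following statement.

\begin{lemma}\label{split}
Let $1\le s\le N$, let $p$ be a prime, and let $w$ be the largest power of $p$ dividing $c(N-s,N)$. Put $G=C_w$. Then the augmentation $R_s(w)\to\Z$ has a section in the derived category of $\Z G$-modules.
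\end{lemma}

\begin{proof}
For $0\le i<s$, let $\rho_i$ be the $p$-part of the invariant factor $r_i$ attached to $(N-s,N]$. Then $\rho_{i+1}\mid\rho_i$ and $w=\rho_0\rho_2\cdots$. Let $H_i\subseteq G$ have order $\rho_i$, and put
\[
K_i=\Z[G/H_i]=\Z[g]/(g^{w/\rho_i}-1),
\]
where $g$ generates $G$. Define $\Psi_0=g-1$ and $\Psi_{i+1}=(g^{w/\rho_i}-1)/\Psi_i$. These are monic integer polynomials, because $g^{w/\rho_{i-1}}-1$ divides $g^{w/\rho_i}-1$. With $Y_i=\Z[g]/(\Psi_i)$, we have exact sequences
\begin{equation}\label{syz}
0\to Y_{i+1}\xrightarrow{\Psi_i}K_i\to Y_i\to0.
\end{equation}
They splice to a complex $K$ in degrees $0,\ldots,s-1$, with an exact triangle $K\to\Z\to Y_s[s]$.

We first show that $K\to\Z$ has a section. The obstruction is the class of $\Z\to Y_s[s]$ in $H^s(G,Y_s)$. Up to sign, it is the image of $1\in\widehat H^0(G,\Z)=\Z/w$ under the connecting maps
\[
\delta_i:\ \widehat H^i(G,Y_i)\to\widehat H^{i+1}(G,Y_{i+1}),\qquad 0\le i<s,
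\]
in Tate cohomology. Let $i$ be even. Then $1$ is a simple root of $\Psi_i$ and is not a root of $\Psi_{i+1}$. So $Y_i^G\cong\Z$ and $Y_{i+1}^G=0$. Hence $\widehat H^i(G,Y_i)$ is a cyclic $p$-group and $\widehat H^i(G,Y_{i+1})=0$. By \eqref{syz}, the kernel of $\delta_i$ is $\widehat H^i(G,K_i)=\Z/\rho_i$. Thus $\delta_i$ takes an element of order $e$ to one of order $\max(1,e/\rho_i)$. Since $w=\rho_0\rho_2\cdots$, the obstruction vanishes.

By Lemma \ref{poset}, it remains to construct a $G$-equivariant chain map $K\to M=\sM(N-s,N)(w)$ over $\Z$. We proceed by induction on the degree $i$. It is enough to show that every $H_i$-invariant cycle of degree $i-1$ in the augmented complex of $M$ bounds an $H_i$-invariant chain.

Let $H\subseteq H_i$ have order $r$. The $H$-fixed subposet of $\cM(N-s,N)(w)$ is isomorphic to
\[
\cM\bigl(\lfloor(N-s)/r\rfloor,\lfloor N/r\rfloor\bigr)(w/r).
\]
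The interval $(N-s,N]$ contains at least $i+1$ multiples of $r$. By Lemma \ref{poset}, this subposet has no reduced homology in degrees at most $i-1$.

We can therefore define an $H_i$-equivariant contraction $\eta$ of the augmented complex in degrees $-1,\ldots,i-1$, by induction on the degree. For one simplex $z$ in each orbit, choose a chain $\eta z$ in the subposet fixed by the stabilizer of $z$, with $\partial\eta z=z-\eta\partial z$. The right side is a cycle in that subposet, because the stabilizer of $z$ fixes all its faces. Extend $\eta$ equivariantly. An invariant cycle $y$ of degree $i-1$ is then the boundary of the invariant chain $\eta y$.
\end{proof}

\subsection{The kernel}\label{ss:ker}
Let $k_0$ be a quotient ring of $\bk$, and let $A=\bk\oplus J$ with $J=x\,k_0[x]$. The part of $J^\natural$ of degree $w$ in $x$ is the direct summand
\[
V_w=k_0[\Lp(-,w)/G],\qquad G=C_w.
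\]
We have $M\ot_\Lp V_w=M(w)\ot_Gk_0$ for every $\Lp$-module $M$. Each $P_l(w)$ is free over $\Z G$, so
\[
\Tor_j(M,V_w)=\Tor_j^{\Z G}(M(w),k_0),
\]
and the same holds for complexes. For $s$ and $w$ as in Lemma \ref{split}, we conclude that
\begin{equation}\label{onto}
\Tor_j(R_s,V_w)\to\Tor_j(\Z,V_w)=H_j(G,k_0)\quad\text{is surjective for all }j.
\end{equation}

Take $s=n$. By \eqref{aug} and Lemma \ref{les}, the kernel of $\pi_{n,q}$ contains $H_n(C_w,k_0)$, where $w$ is the $p$-part of $c(q,N)$. For $\bk=k_0=\Z/c(q,N)$, this group is $\Z/w$. Letting $p$ vary, we obtain an element of order $c(q,N)$ in the kernel for the polynomial algebra $\bk[x]$.

Now let $\bk$ be arbitrary, and suppose that a prime $p$ dividing $N!/q!$ is not invertible in $\bk$. Then $w>1$. For $k_0=\bk/p\bk$ we get $H_n(C_w,k_0)\cong k_0\ne0$, so $\pi_{n,q}$ is not injective. This completes the proof of Corollary \ref{iff}.

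\subsection{The cokernel}
Put $c=c(q+1,N)$ and $k_0=\Z/c$. For $n=1$ we have $c=1$, so assume $n\ge2$. Recall that the cyclic homology $\Tor_j(\Z,E)$ of a constant module $E$ is $E$ for even $j\ge0$ and zero for odd $j$.

\begin{lemma}\label{even}
For even $j\ge0$, the map $\Tor_j(R_{n-1},k_0)\to\Tor_j(\Z,k_0)=k_0$ is surjective.
\end{lemma}

\begin{proof}
We may replace $k_0$ by one of its primary components $\Z/w$. Setting $x=1$ gives a map $V_w\to\Z/w$. By \eqref{onto} with $s=n-1$, it suffices to show that the induced map $H_j(G,\Z/w)\to\Tor_j(\Z,\Z/w)$ is bijective for even $j$.

This map is bijective for $j=0$, and it commutes with the action of $\theta$. That action is injective on $H_j(G,\Z/w)$ for $j\ge2$, because $\sT(w)$ is a complex of free $\Z G$-modules in degrees $0$ and $1$. By induction, our map is injective for all even $j$. Both groups have order $w$, so it is bijective.
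\end{proof}

\emph{The case of even $n$.} Take $\bk=\Z$ and $A=\Z\times\Z$, so that $J^\natural$ is the constant module $\Z$. By Lemma \ref{even}, choose $\zeta\in\Tor_n(R_{n-1},\Z/c)$ mapping to a generator of $\Tor_n(\Z,\Z/c)$. Its Bockstein $\beta\zeta\in\Tor_{n-1}(R_{n-1},\Z)$ maps to $\Tor_{n-1}(\Z,\Z)=0$. By Lemma \ref{les}, the image of $\beta\zeta$ in $\Tor_{n-1}(R_n,\Z)$ is an element of $\coker\pi_{n,q}$.

Suppose an integer $e$ annihilates this element. Then the image of $e\zeta$ in $\Tor_n(R_n,\Z/c)$ lifts to $\Tor_n(R_n,\Z)$. The latter group is torsion by Proposition \ref{bound}, so it maps to zero in $\Tor_n(\Z,\Z)=\Z$. Hence $e\zeta$ maps to zero in $\Tor_n(\Z,\Z/c)$, and $c\mid e$. The element therefore has order $c$.

\emph{The case of odd $n$.} Lemma \ref{even} gives $\zeta\in\Tor_{n-1}(R_{n-1},k_0)$ whose image in $\Tor_{n-1}(R_n,k_0)$ has order $c$. We will embed the constant module $k_0$ in a direct summand $V$ of some $J^\natural$, so that
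\begin{enumerate}
\item[(a)] $V(m)/k_0$ is a free $k_0[C_m]$-module for every $m$;
\item[(b)] $\Tor_{n-1}(\Z,V)=0$.
\end{enumerate}
This suffices. Indeed, (a), formula \eqref{shapiro} and Step 1 of the proof of Proposition \ref{bound} give $\Tor_n(R_n,V/k_0)=0$. So the image of $\zeta$ in $\Tor_{n-1}(R_n,V)$ still has order $c$. By (b) and Lemma \ref{les}, it belongs to $\coker\pi_V$.

Let $U=k_0\langle x,y\rangle/(x^2,y^2,yx)$, with basis $1,x,y,xy$. The element $xy$ is central, so $U$ is an algebra over $k_0[z]$ with $z$ acting as $xy$. Form $U^\natural$ over $k_0[z]$, and let $W$ be its part of degree one in each of $x$ and $y$. The $k_0$-module $W(m)$ has a basis consisting of $z\cdot1^{\ot m}$ and the tensors with $x$ and $y$ in two different positions and $1$ elsewhere. The first element spans a constant submodule $k_0$, and $C_m$ permutes the others freely.

The normalized Hochschild complex of $W$ has five basis elements, and its differential is
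\[
1\ot x\ot y\mapsto x\ot y+y\ot x,\quad 1\ot y\ot x\mapsto x\ot y+y\ot x,\quad x\ot y\mapsto z,\quad y\ot x\mapsto-z.
\]
Its homology is thus $k_0$, in degree $2$.

Let $V=W\ot_{k_0}\cdots\ot_{k_0}W$, with $n$ factors. It satisfies (a). By the Eilenberg--Zilber theorem, its Hochschild homology is concentrated in degree $2n$. So its cyclic homology vanishes below degree $2n$, which gives (b).

Finally, let $\bk=k_0[z_1,\ldots,z_n]$ and let $J$ be the $\bk$-algebra $U\ot_{k_0}\cdots\ot_{k_0}U$, with $n$ factors. Then $V$ is the summand of $J^\natural$ of degree one in each of the $2n$ generators. For $A=\bk\oplus J$, the cokernel of $\pi_{n,q}$ therefore contains an element of order $c$. This completes the proof of Theorem \ref{main}(iii). \qed

\end{document}
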